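\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\kin}{k^{(\mathrm{IN})}}

\begin{document}

\title{Exact conditions for topologically protected synchronization in networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a group of Kuramoto oscillators that all have the same $k$ neighbors outside the group. We prove that its synchronization is protected from the rest of the network if and only if $k$ is smaller than the algebraic connectivity of the group. For fully connected groups of any size this means that $k$ does not exceed the internal degree, and we find the exact range of natural frequencies that such a group can always withstand. Necessity follows from a universality theorem: a finite, undirected, unweighted network with constant frequencies can apply to the group, permanently and to any accuracy, any continuous rotation-equivariant feedback of modulus at most $k$ in the group's order parameter. Without feedback, a fully connected group of identical oscillators synchronizes from almost every initial state, for every $k$.
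\end{abstract}

\maketitle

Synchronization in a network is often partial: some oscillators keep in step while the others drift. The Kuramoto model (KM)~\cite{Kuramoto} is the standard setting in which to ask which ones do so, and much of the answer is structural. Symmetries and equitable partitions select the clusters that can move together~\cite{Pecora,Schaub}, and small symmetric subgraphs are abundant in real networks~\cite{MacArthur}.

Here we study groups that stay together whatever happens outside them. Following Ostilli~\cite{Ostilli}, we call $n\ge2$ nodes topologically equivalent (TE) if they have the same $k$ external neighbors. (Ref.~\cite{Ostilli} also assumes a common internal degree $\kin$, which we do not need.) Ostilli obtained a sufficient topological condition (TC) for several small groups. For fully connected (FC) groups it is $k\le\kin$ when $n\le4$ and $k\le\kin-1$ when $n=5$. For the square it is $k\le1$, and for the pentagon $k=0$. Larger groups and the question of necessity were left open. We prove that, for every group, the exact TC is
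\begin{equation}\label{TC}
k<\lambda ,
\end{equation}
where $\lambda$ is the second smallest eigenvalue of the Laplacian $L$ of the subgraph formed by the group.

For an isolated FC group, the exact worst-case frequency range is due to D\"orfler and Bullo~\cite{DB}. For embedded groups, the criteria that we know of are only sufficient. Menara \textit{et al.}~\cite{Menara} treat the local stability of partitions into clusters of equal frequencies. Qin \textit{et al.}~\cite{Qin} treat general subnetworks and regard external links as disturbances. For TE nodes and unit coupling, their two criteria require $\lambda>k\sqrt{2n(n-1)}$ or, in the FC case, a frequency range below $n-2k$. Wu and Brandes~\cite{WB} show that adjacent twin nodes coincide in stable equilibria when the whole network has a single frequency.

Our sufficient conditions adapt the Lyapunov functions of Refs.~\cite{DB,Qin}, using the fact that TE nodes feel a common field. The main new step is the converse. It is easy to design a fictitious external field that breaks a group apart. We show that an ordinary, static Kuramoto network can produce such a field forever, from an open set of initial states. The thresholds therefore belong to the KM itself.

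We begin with FC groups, pass to arbitrary ones, and then prove optimality. The KM on a finite simple undirected graph reads $\dot\theta_i=\omega_i+J\sum_ja_{ij}\sin(\theta_j-\theta_i)$. We set $J=1$, so frequencies are in units of $J$. The group consists of nodes $1,\dots,n$. The rest of the graph, with its frequencies, is called the \emph{host}. If $y_1,\dots,y_k$ are the phases of the external neighbors, then
\begin{gather}
\dot\theta_i=\omega_i+\sum_{j\le n}a_{ij}\sin(\theta_j-\theta_i)+h(\theta_i),\label{model}\\
h(\theta)=\Imm(Fe^{-i\theta}),\qquad F=\sum_{l=1}^ke^{iy_l}.\nonumber
\end{gather}
Since $|F|\le k$,
\begin{equation}\label{hbound}
|h(\theta)-h(\theta')|\le2k\Bigl|\sin\frac{\theta-\theta'}2\Bigr|\le k|\theta-\theta'| .
\end{equation}
We treat phases as real numbers and write $m$ for the mean phase of the group, $x_i=\theta_i-m$, and $Z=\sum_{j\le n}e^{i\theta_j}$. The spread of the phases is measured by $s=\sqrt2\,|x|$, with the Euclidean norm, or by $D=\max\theta_i-\min\theta_i\le s$. The same two measures applied to $\omega_1,\dots,\omega_n$ are denoted by $\sigma$ and $\Delta$.

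We call the group \emph{protected} if there are $C,\delta>0$ such that, in every host,
\begin{equation}\label{prot}
\sigma+s(0)\le\delta\ \Rightarrow\ \sup_{t\ge0}s(t)\le C\,[\sigma+s(0)] .
\end{equation}
This is the type of bound sought in Ref.~\cite{Ostilli}.

\textit{Fully connected groups.}
Let $D\le\pi$, and let $\psi$ be the midpoint of the extreme phases $\theta_\pm=\psi\pm D/2$. Each node $j$ of the group contributes to $-\dot D$ the amount
\begin{align*}
\sin(\theta_+-\theta_j)+\sin(\theta_j-\theta_-)&=2\sin\tfrac D2\cos(\theta_j-\psi)\\
&\ge\sin D .
\end{align*}
Together with Eq.~(\ref{hbound}) this gives, for almost all $t$,
\begin{equation}\label{Dineq}
\dot D\le\Delta-g_k(D),\qquad g_k(D)=n\sin D-2k\sin\tfrac D2 .
\end{equation}
For $k<n$, the function $g_k$ increases and then decreases on $[0,\pi]$. Its maximum lies where $n\cos D=k\cos(D/2)$ and equals
\begin{equation}\label{Dc}
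\Delta_c=2(nc-k)\sqrt{1-c^2},\quad c=\frac{k+\sqrt{k^2+8n^2}}{4n}.
\end{equation}
For $k\ge n$ the maximum is $\Delta_c=0$. Comparison with the scalar equation associated with Eq.~(\ref{Dineq}) proves the following.

\textbf{Theorem 1.} \emph{Let the group be FC, with $k<n$ and $\Delta\le\Delta_c$. Let $D_-\le D_+$ be the roots of $g_k(D)=\Delta$ in $[0,\pi]$. In every host, $D(0)\le D_+$ implies $D(t)\le D_+$ for all $t\ge0$, and $D(0)<D_+$ implies $\limsup_{t\to\infty}D(t)\le D_-$.}

For equal frequencies, any initial arc shorter than $2\arccos(k/n)$ thus shrinks to a point. For $k=0$ we recover $\Delta_c=n$~\cite{DB}. For a pair with one neighbor, $\Delta_c\simeq0.738$, whereas the conditions of Ref.~\cite{Ostilli} require $\Delta<0.667$.

\textit{Generalization to arbitrary groups.}
Let $s\le\pi$. Every difference $\Theta=\theta_i-\theta_j$ satisfies $|\Theta|\le s$, so $\Theta\sin\Theta\ge\Theta^2(\sin s)/s$. Multiply Eq.~(\ref{model}) by $x_i$ and sum over $i$. The internal links contribute at most $-\lambda|x|^2(\sin s)/s$. Since $\sum_ix_i=0$, the host contributes $\sum_ix_i[h(\theta_i)-h(m)]\le k|x|^2$. The frequencies contribute at most $\sigma|x|/\sqrt2$. Hence
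\begin{equation}
\dot s\le\sigma-(\lambda\sin s-ks).
\end{equation}
For $k<\lambda$, the term in parentheses is concave on $[0,\pi]$ and attains at $s_*=\arccos(k/\lambda)$ its maximum
\begin{equation}
\sigma_c=\sqrt{\lambda^2-k^2}-k\arccos(k/\lambda)>0 .
\end{equation}
For $\sigma<\sigma_c$, let $s_-<s_*<s_+$ be the two points where it equals $\sigma$. Concavity gives $s_-\le\sigma s_*/\sigma_c$, and scalar comparison gives the next result.

\textbf{Theorem 2.} \emph{If $k<\lambda$, the group is protected. More precisely, if $\sigma<\sigma_c$ and $s(0)<s_+$, then in every host $s(t)\le\max\{s(0),s_-\}$ and $\limsup_{t\to\infty}s(t)\le s_-$.}

Theorems 1 and 2 use only $|F|\le k$, so they allow noise and rewiring inside the host. An FC group has $\lambda=n$, so its TC is $k\le\kin$ for every $n$. The pentagon has $\lambda=(5-\sqrt5)/2$ and is protected for $k=1$. A disconnected group is handled one component at a time.

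\textit{Hosts that implement a feedback law.}
From now on $k\ge1$. A \emph{feedback law} is a continuous complex function $\Phi$ on the disk $\mathbb D=\{|Z|\le n\}$ such that $|\Phi|\le k$ and $\Phi(e^{i\beta}Z)=e^{i\beta}\Phi(Z)$ for all real $\beta$. Its \emph{closed system} is Eq.~(\ref{model}) with $F$ replaced by $\Phi(Z)$.

\textbf{Theorem 3.} \emph{Fix the group, its frequencies, a feedback law $\Phi$, and $\epsilon>0$. There are a finite host and a nonempty open set of initial host phases such that, for all initial phases of the group,}
\begin{equation}\label{emul}
\Bigl|\int_t^{t+u}[F-\Phi(Z)]\,dt'\Bigr|\le\epsilon\qquad(t\ge0,\ 0\le u\le1).
\end{equation}
\emph{If $\Phi$ is Lipschitz, then on every window $[t,t+T]$ the group stays within $C_T\epsilon$ of the solution of the closed system that starts from the same state at time $t$. The constant $C_T$ does not depend on $t$ or $\epsilon$.}

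A host that starts in this open set is called \emph{prepared}. The proof is in the Supplemental Material (SM) and has two parts. First, two large cliques act as a clock, and trees attached to them synthesize any prescribed periodic field. Second, this field is applied to the neighbors $y_l$. A forced phase evolves by M\"obius maps of the circle~\cite{WS,MMS}. A strong expansion applied just after a strong contraction amplifies whatever $y_l$ sensed from the group in between. Commutators of such pulses then produce arbitrary functions of $Z$. This last idea is borrowed from the ensemble control of Li and Khaneja~\cite{LK}.

\textit{Necessity of the topological condition.}
Take $\Phi=-\kappa Z/n$ with $0\le\kappa\le k$. The closed system is
\begin{equation}\label{signed}
\dot\theta_i=\omega_i+\sum_{j\le n}\Bigl(a_{ij}-\frac\kappa n\Bigr)\sin(\theta_j-\theta_i),
\end{equation}
so the host acts as a uniform repulsion within the group.

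If $k\ge\lambda$, choose $\kappa=\lambda$ and $\omega=\Omega v$, where $v$ is a unit eigenvector of $L$ with eigenvalue $\lambda$ and zero sum. Then $\dot x=\Omega v+(\lambda-L)x+O(|x|^3)$. Starting from $x=0$, we get $x(T)=\Omega Tv+O(\Omega^3)$ for each fixed $T$, so $s(T)/\sigma\to T$ as $\Omega\to0$. Given $C$ and $\delta$, take $T>C$, then $\Omega$ small, then $\epsilon$ small in Theorem 3. The resulting host violates Eq.~(\ref{prot}). This proves part (a) below. Part (b), proved in the SM, shows that above the threshold the failure is permanent and needs no frequency mismatch.

\textbf{Theorem 4.} \emph{(a) If $k\ge\lambda$, the group is not protected.}

\emph{(b) Let $k>\lambda$ and $\omega_1=\dots=\omega_n$. There are a prepared host and $c_0>0$ with the following property. Every neighborhood of an in-phase state contains a nonempty open set of initial phases of the group for which $|Z(t)|\le n-c_0$ at all large times.}

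Theorems 2 and 4 establish Eq.~(\ref{TC}). For a graph that is not complete, $\lambda$ is at most the minimum degree~\cite{Fiedler}. Hence only FC groups are protected at $k=\kin$.

\textit{Optimality of the frequency range.}
Let the group be FC with $k\ge n$. The law $\Phi=-Z$ is then admissible, and its closed system is $\dot\theta_i=\omega_i$. The host cancels all internal links. Applying Theorem 3 on successive unit windows proves part (a) below. Part (b) is proved in the SM.

\textbf{Theorem 5.} \emph{Let the group be FC.}

\emph{(a) If $k\ge n$, then for every $\epsilon>0$ there is a prepared host in which $|\theta_i(t)-\theta_i(0)-\omega_it|\le\epsilon(1+t)$ for all $i\le n$, all $t\ge0$, and all initial phases of the group.}

\emph{(b) Let $\Delta_c<\Delta\le n$, and let the frequencies take exactly two values, with any multiplicities. There are a prepared host and $\eta>0$ such that $D(0)\le\eta$ implies $\liminf_{t\to\infty}(\theta_i-\theta_j)/t>0$ whenever $\omega_i>\omega_j$.}

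Thus $\Delta_c$ is exactly the largest range for which phase slips are excluded, for all frequency assignments and all hosts, when the group starts in phase.

\textit{Equal frequencies without feedback.}
The hosts above respond to the group. For identical oscillators this is essential, as the following result shows (see the SM).

\textbf{Theorem 6.} \emph{Let $\omega_1=\dots=\omega_n$, and let $F(t)$ in Eq.~(\ref{model}) be any measurable function with $|F|\le k$ that does not depend on the state of the group.}

\emph{(a) If the group is FC, then for almost every initial state and all $i,j\le n$,}
\[
\limsup_{t\to\infty}t^{-1}\ln|e^{i\theta_i}-e^{i\theta_j}|\le-n .
\]

\emph{(b) If $0<\lambda\le k$ and $x(0)$ is fixed, then $x(t)\to0$ except for a fraction at most $48(k/\lambda)^2|x(0)|$ of the initial mean phases $m(0)\in[0,2\pi)$.}

The rate in (a) is that of the isolated group, however large $k$ is. Its proof uses a density in the sense of Rantzer~\cite{Rantzer}, a method applied to unforced all-to-all oscillators in Ref.~\cite{Kudeyt}.

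In conclusion, a group of TE nodes is protected exactly when its algebraic connectivity exceeds its external degree, and an FC group withstands exactly the frequency range $\Delta_c$. These are worst-case statements. The hosts that attain them are large and have widely spread frequencies, and we give no bound on their size. We also do not claim that $\sigma_c$ is optimal. How much further protection extends in hosts of bounded size or degree remains open.

\clearpage
\widetext
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Periodic fields from a static network}

\textbf{Lemma 1.} \emph{Let $G$ be a smooth, $2\pi$-periodic, complex function, and let $\nu>0$ and $0<\eta<1$. One can attach to the nodes $y_1,\dots,y_k$ a finite network with constant frequencies that has the following property. For a nonempty open set of its initial phases, and however the $y_l$ move, there are $C^1$ functions $\alpha(t),\tau(t)$ with $|\dot\alpha|\le\eta$ and $|\dot\tau-\nu|\le\eta$ such that the sum of $e^{i\theta}$ over the new neighbors of each $y_l$ stays within $\eta$ of $e^{i\alpha}G(\tau)$.}

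\subsection{Circuits}
A \emph{circuit} is a finite rooted tree. Its leaves, called \emph{pins}, are labeled A or B. Its other nodes are Kuramoto oscillators with constant frequencies. For the moment, let $\alpha,\tau$ be arbitrary $C^1$ functions with $|\dot\alpha|\le1$ and $|\dot\tau|\le\nu+1$.

A smooth $2\pi$-periodic function $f$ with $|f|=1$ is \emph{realizable} if, for every accuracy $\epsilon>0$, there are a circuit, a number $\delta>0$, and, for each oscillator $v$, a smooth periodic unimodular function $f_v$ and a tolerance $\epsilon_v>0$, with two properties that hold for all such $\alpha,\tau$.
\begin{itemize}
\item Suppose that the A pins stay within $\delta$ of $\alpha$, that the B pins stay within $\delta$ of $\alpha+\tau$, and that an arbitrary force of modulus at most 1 acts on the root. Then the inequalities
\begin{equation}\label{box}
\operatorname{dist}\bigl(\theta_v,\ \alpha+\arg f_v(\tau)\bigr)<\epsilon_v\quad\text{for all }v,
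\end{equation}
with the distance taken on the circle, persist if they hold at $t=0$.
\item The inequalities (\ref{box}) imply $|e^{i\theta_{\rm root}}-e^{i\alpha}f(\tau)|<\epsilon$.
\end{itemize}

Circuits can be combined in two ways. Let $f_1,\dots,f_r$ be realizable, let $n_1,\dots,n_r$ be positive integers, and suppose that $g=\sum_jn_jf_j$ has no zeros. For each $j$, take $dn_j$ copies of a circuit for $f_j$ of accuracy $\epsilon'$. Link all their roots to a new root $y$ of frequency zero. Each old root gains one link, which exerts a force of modulus at most 1, so the old inequalities persist. The error $E=y-\alpha-\arg g(\tau)$ obeys
\begin{equation}\label{track}
\dot E=-d\,|g(\tau)|\sin E+O(d\epsilon')+O(1),
\end{equation}
with constants independent of $d$ and $\epsilon'$. Given a small $\epsilon$, choose $\epsilon'$ small and then $d$ large. Then $E\dot E<0$ at $E=\pm\epsilon$, so $g/|g|$ is realizable. The same argument, with $d$ pins in place of the subcircuits, shows that $1$ and $e^{i\tau}$ are realizable.

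Next, take $g=f_1$ and give the new root the frequency $d\sin\beta$, where $|\beta|\le\pi/3$. For $E=y-\alpha-\arg f_1-\beta$, the leading term in Eq.~(\ref{track}) becomes $d[\sin\beta-\sin(\beta+E)]$. This again has the sign of $-E$ for small $E$. Hence $e^{i\beta}f_1$ is realizable, and by repetition this holds for every real $\beta$.

\subsection{Every smooth unimodular function is realizable}
Let $V$ be the uniform closure of the positive rational combinations of realizable functions. By the second operation, $V$ is a complex vector space. Any smooth unimodular $f\in V$ is realizable. Indeed, if such a combination $g$ is close to $f$, then $g/|g|$ is realizable and is also close to $f$.

If $f_1,f_2$ are realizable and $u>0$ is small and rational, then $V$ contains
\begin{equation}
\frac{f_1+uf_2}{|f_1+uf_2|}=f_1+\frac u2\bigl(f_2-f_1^2\bar f_2\bigr)+O(u^2).
\end{equation}
Subtracting $f_1$, dividing by $u$, and letting $u\to0$ shows that $f_1^2\bar f_2\in V$. So $f_1^2\bar f_2$ is realizable. Starting from $1$ and $e^{i\tau}$, induction in both directions gives $e^{ij\tau}$ for all integers $j$. By the Weierstrass theorem, $V$ contains all continuous periodic functions.

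\subsection{The clock and the proof of Lemma 1}
A smooth real function $u$ with $|u|<2$ equals $e^{i\arccos(u/2)}+e^{-i\arccos(u/2)}$. Applying this to $\Ree G/R$ and $\Imm G/R$, with a large integer $R$, gives $G=R(f_1+\dots+f_4)$ with smooth unimodular $f_j$. For each $l$ and $j$, link $y_l$ to the roots of $R$ new circuits for $f_j$ of accuracy $\eta/(4R)$. Let $P$ be the total number of pins, and let $\delta<\pi/2$ be a pin tolerance valid for all these circuits.

Add two cliques A and B of $M\ge P$ nodes each, with frequencies $0$ and $\nu$. Identify the pins with distinct nodes of the corresponding cliques. Define $\alpha$ and $\alpha+\tau$ as the mean phases of A and B. Internal forces cancel in these means, so $|\dot\alpha|\le P/M$ and $|\dot\tau-\nu|\le P/M$. Each clique node has at most one external link. The computation leading to Eq.~(\ref{Dineq}) therefore gives $\dot D\le2-M\sin D$ for the diameter of either clique.

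Choose $M>\max\{P/\eta,\,2/\sin\delta\}$. Then the conditions $D<\delta$ for both cliques, together with Eq.~(\ref{box}) for all circuits, define a nonempty, open, forward-invariant set. The conclusion of Lemma 1 holds on it. $\square$

\section{Proof of Theorem 3}

\subsection{Fast operations on one neighbor}
Fix $\Lambda=n(\max_i|\omega_i|+n+k)$. Consider
\begin{equation}\label{yeq}
\dot y=\Imm\bigl[(Z(t)+G(t))e^{-iy}\bigr],
\end{equation}
where the \emph{input} $Z(t)$ is an arbitrary $\Lambda$-Lipschitz path in $\mathbb D$. The control $G(t)$ must be chosen without knowledge of the input or of $y(0)$. The vector fields $\partial_y$, $\cos y\,\partial_y$, and $\sin y\,\partial_y$ span the simple Lie algebra $\mathfrak g\cong\mathfrak{sl}_2(\mathbb R)$ of the group $\Gamma$ of orientation-preserving M\"obius maps of the circle. The flow of Eq.~(\ref{yeq}) lies in $\Gamma$.

Call a continuous map $\gamma:\mathbb D\to\Gamma$ a \emph{gate} if, for every $\epsilon>0$, there is a piecewise constant $G$ on an interval $[0,t_0]$, with $t_0<\epsilon$, such that the map $y(0)\mapsto y(t_0)$ is uniformly within $\epsilon$ of $\gamma(Z(0))$ for every input.

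Uniform limits of gates are gates. Products of gates are also gates. To see this, concatenate the controls and note that the input changes by at most $\Lambda\epsilon$ during each, while a gate is jointly uniformly continuous in $Z$ and $y$.

\textbf{Lemma 2.} \emph{For every continuous $A:\mathbb D\to\mathfrak g$, the map $\exp A$ is a gate.}

\textit{Proof.} Let $\mathfrak a$ be the set of continuous $A$ such that $\exp(rA)$ is a gate for all real $r$. The formulas
\[
e^{A+B}=\lim_{j\to\infty}\bigl(e^{A/j}e^{B/j}\bigr)^j,\qquad
e^{[A,B]}=\lim_{j\to\infty}\bigl(e^{A/j}e^{B/j}e^{-A/j}e^{-B/j}\bigr)^{j^2}
\]
hold uniformly for bounded $A,B$. Hence $\mathfrak a$ is a closed Lie subalgebra of $C(\mathbb D,\mathfrak g)$.

The constant control $G=W/t_0$, with $t_0\to0$, gives the time-one map of $\Imm(We^{-iy})\partial_y$. Thus $\mathfrak a$ contains $\cos y\,\partial_y$, $\sin y\,\partial_y$, and their bracket, and so all constants. In particular, every fixed element of $\Gamma$ is a gate.

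We now produce a dependence on $Z$. Fix $r>0$, $b>0$, and a real $\beta$, and put $Z_\beta=Ze^{-i\beta}$. When $G=0$, the variable $\xi=b\tan[(y-\beta)/2]$ obeys
\begin{equation}\label{xi}
\dot\xi=\frac b2\Imm Z_\beta-(\Ree Z_\beta)\,\xi-\frac{\Imm Z_\beta}{2b}\,\xi^2 .
\end{equation}
Let $\gamma_0\in\Gamma$ be the fixed map after which $\xi$ equals the previous value of $\tan(y/2)$. Apply $\gamma_0$, wait for a time $2r/b$ with $G=0$, and apply $\gamma_0^{-1}$. For each $b$, the two constant gates can be made as fast and as accurate as we wish. The net effect on $\tan(y/2)$ is then given by the flow of Eq.~(\ref{xi}) over the waiting time.

Rescale that time to unit length. The three coefficients in Eq.~(\ref{xi}) become $r\Imm Z_\beta(0)+O(1/b)$, $O(1/b)$, and $O(1/b^2)$, uniformly over inputs. As $b\to\infty$, the flow therefore converges in $\Gamma$ to the translation of $\tan(y/2)$ by $r\Imm Z_\beta(0)$. Since $r$ and $\beta$ are arbitrary, $(\Ree Z)X_0$ and $(\Imm Z)X_0$ belong to $\mathfrak a$, where $X_0\ne0$ is the generator of these translations.

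For a continuous real function $\varphi$ on $\mathbb D$, the set $\{X\in\mathfrak g:\varphi X\in\mathfrak a\}$ is an ideal of $\mathfrak g$, because $\mathfrak a$ contains the constants. It is therefore $0$ or $\mathfrak g$. The functions $\varphi$ for which it equals $\mathfrak g$ form a closed algebra, because $[\varphi X,\varphi'X']=\varphi\varphi'[X,X']$. This algebra contains $1$, $\Ree Z$, and $\Imm Z$. By the Stone--Weierstrass theorem it contains every continuous real function, so $\mathfrak a=C(\mathbb D,\mathfrak g)$. $\square$

\subsection{Prescribing the mean field of one neighbor}

\textbf{Lemma 3.} \emph{Let $w:\mathbb D\to\mathbb C$ be continuous, with $|w|\le\rho<1$, and let $\epsilon'>0$. There are $T_1\in(0,\epsilon')$ and a piecewise constant $G$ on $[0,T_1]$ such that, for every input and every $y(0)$,}
\begin{equation}\label{mean}
\Bigl|\frac1{T_1}\int_0^{T_1}e^{iy}\,dt-w(Z(0))\Bigr|<\epsilon' .
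\end{equation}

\textit{Proof.} Consider the M\"obius map
\[
M_w(\zeta)=\frac{\zeta+w}{1+\bar w\zeta}=w+(1-|w|^2)\sum_{j\ge1}(-\bar w)^{j-1}\zeta^j .
\]
Choose an integer $r\ge2$ with $\rho^{r-1}<\epsilon'/2$. Let $\gamma=M_w\mathcal RM_w^{-1}$, where $\mathcal R$ is the rotation by $2\pi/r$. This is the exponential of an element of $\mathfrak g$ that depends continuously on $Z$, so it is a gate by Lemma 2.

Averaging over $r$ consecutive points of an orbit of $\gamma$ removes all terms of the series with $j$ not divisible by $r$. The average therefore differs from $w$ by at most $(1-|w|^2)|w|^{r-1}/(1-|w|^r)\le\rho^{r-1}$, whatever the starting point.

Now repeat the following block $r$ times: apply $\gamma$ with duration and error below $\ell^2$, and then pause for a time $\ell$ with $G=0$. Let $\ell\to0$. The pauses fill a fraction $1-O(\ell)$ of the total time. During the $j$th pause, $e^{iy}$ tends uniformly to the $j$th iterate of $e^{iy(0)}$ under $\gamma(Z(0))$. Hence Eq.~(\ref{mean}) holds for small $\ell$. $\square$

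\subsection{Assembly of the host}
Apply Lemma 3 to $w=(1-\epsilon')\Phi/k$, and extend the resulting control $G$ periodically. Put $\nu=2\pi/T_1$. Choose a smooth $2\pi$-periodic $\tilde G$ such that $\tilde G(\nu t)$ is close to $G(t)$ in $L^1(0,T_1)$. Give the neighbors $y_l$ the frequency zero, and attach to them the network of Lemma 1 for $\tilde G$. Then $\tilde y=y_l-\alpha$ obeys
\begin{equation}\label{true}
\dot{\tilde y}=\Imm\bigl[(Ze^{-i\alpha}+\tilde G(\tau))e^{-i\tilde y}\bigr]+O(\eta).
\end{equation}
The path $Ze^{-i\alpha}$ is a valid input, because $|\dot\theta_i-\dot\alpha|\le|\omega_i|+n+k$ in every such host.

Call a \emph{cycle} an interval on which $\tau$ advances from one multiple of $2\pi$ to the next. Its length tends to $T_1$ as $\eta\to0$. On each cycle, Eq.~(\ref{true}) differs from Eq.~(\ref{yeq}) by a term that is arbitrarily small in $L^1$, provided that we choose first $\tilde G$ and then $\eta$. Since $G$ is already fixed, Gronwall's inequality shows that Eq.~(\ref{mean}) holds for $\tilde y$ on every cycle, with $2\epsilon'$ in place of $\epsilon'$. Errors do not accumulate between cycles, because Lemma 3 holds for every starting phase.

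Summing over $l$, the cycle average of $Fe^{-i\alpha}$ is within $3k\epsilon'$ of the value of $\Phi(Ze^{-i\alpha})=e^{-i\alpha}\Phi(Z)$ at the start of the cycle. Cycles have length $O(\epsilon')$ and $\Phi$ is uniformly continuous. Thus the cycle averages of $F-\Phi(Z)$ tend to zero uniformly as $\epsilon'\to0$. An interval of length at most 1 consists of whole cycles and at most two fragments, each of which contributes $O(k\epsilon')$ to the integral. This proves Eq.~(\ref{emul}).

Finally, Eq.~(\ref{model}) differs from the closed system by the terms $\Imm\{[F-\Phi(Z)]e^{-i\theta_i}\}$. Since $\dot\theta_i$ is bounded, integration by parts and Eq.~(\ref{emul}) bound their integrals over subintervals of $[t,t+T]$ by a constant times $(1+T)\epsilon$. For Lipschitz $\Phi$, Gronwall's inequality gives the last assertion of Theorem 3. $\square$

\section{Proof of Theorem 4(b)}

Choose $\kappa\in(\lambda,k]$ that is not an eigenvalue of $L$, and apply Theorem 3 to $\Phi=-\kappa Z/n$. Up to a uniform rotation, Eq.~(\ref{signed}) is the gradient flow $\dot\theta=\nabla U$ of
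\begin{equation}
U=\sum_{i<j\le n}\Bigl(a_{ij}-\frac\kappa n\Bigr)\bigl[\cos(\theta_i-\theta_j)-1\bigr]=\frac12x^T(\kappa-L)x+O(|x|^4).
\end{equation}
Since $\kappa>\lambda$, the open set $\{U>0\}$ meets every neighborhood of an in-phase state. All constants below are independent of $\epsilon$.

In the actual network,
\[
\dot x=-Lx-\Ree(Fe^{-im})\,x+O(|x|^2).
\]
In particular, $|x|$ changes by at most a constant factor in unit time. We have $\Phi(Z)e^{-im}=-\kappa+O(|x|^2)$. By Eq.~(\ref{emul}) and integration by parts, the integral of $\Ree(Fe^{-im})$ over $[t,t+1]$ is $-\kappa+O(\epsilon+|x(t)|^2)$. This scalar term commutes with $L$, so
\begin{equation}
x(t+1)=e^{\kappa-L}x(t)+O\bigl(\epsilon|x(t)|+|x(t)|^2\bigr).
\end{equation}
Every eigenvalue $\mu$ of $\kappa-L$ is nonzero and hence satisfies $\mu(e^{2\mu}-1)>0$. There are therefore $r,c_1>0$ such that, for all small $\epsilon$,
\begin{equation}\label{gain}
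U(t+1)-U(t)\ge c_1|x(t)|^2\qquad\text{whenever }|x(t)|\le r .
\end{equation}

Start with $U>0$ and $|x|\le r$. Since $U\le\mathrm{const}\,|x|^2$, Eq.~(\ref{gain}) makes $U$ grow geometrically at integer times for as long as $|x|\le r$. As $U$ is bounded, there is a first integer $j$ with $|x(j)|>r$. Then $|x(j-1)|$ is at least a constant times $r$. By Eq.~(\ref{gain}), $U(j)\ge c_2$ for a constant $c_2>0$ that does not depend on the initial state.

By Sard's theorem, $U$ has a regular value $c_3\in(0,c_2)$. The time-one map of the closed system sends the compact set $\{U\ge c_3\}$ of the torus into its interior, and $U$ never decreases along that system. For small $\epsilon$, Theorem 3 then shows that the actual trajectory has $U\ge c_3$ at all integer times from $j$ on, and $U\ge c_3/2$ between them. Since $U=0$ when $|Z|=n$, compactness gives $|Z|\le n-c_0$ on $\{U\ge c_3/2\}$ for some $c_0>0$. $\square$

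\section{Proof of Theorem 5(b)}

In an FC group, $\dot\theta_i=\omega_i+\Imm[(Z+F)e^{-i\theta_i}]$. For two oscillators of equal frequency, direct differentiation gives
\begin{equation}\label{chord}
\frac d{dt}\ln|e^{i\theta_i}-e^{i\theta_j}|=-\frac{b_i+b_j}2,\qquad b_i=\Ree\bigl[(Z+F)e^{-i\theta_i}\bigr].
\end{equation}

\subsection{The feedback law}
Let $n_1$ oscillators have the higher frequency and $n_2=n-n_1$ the lower one. Consider the two-cluster states in which they have the phases $\psi+\Theta/2$ and $\psi-\Theta/2$, respectively. These states form an invariant set, on which
\[
Z=e^{i\psi}\bigl[n\cos\tfrac\Theta2+i(n_1-n_2)\sin\tfrac\Theta2\bigr],\qquad|Z|^2=n_1^2+n_2^2+2n_1n_2\cos\Theta .
\]
For $0<\Theta<\pi$, the pair $(\psi,\Theta)$ is a smooth coordinate system on the annulus $|n_1-n_2|<|Z|<n$.

Take a smooth function $0\le\chi\le1$ with compact support in $(0,\pi)$ that equals 1 wherever $n\sin\Theta\ge\Delta/2$. For $0\le\kappa\le k$, define
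\begin{equation}
\Phi(Z)=-\chi(\Theta)\min\{\kappa,\,n\cos\tfrac\Theta2\}\,e^{i\psi}
\end{equation}
on the annulus, and $\Phi=0$ elsewhere. This is a Lipschitz feedback law.

On two-cluster states, the closed system gives $\dot\Theta=v_\kappa(\Theta)$, with $v_\kappa$ Lipschitz and $2\pi$-periodic. There are three cases.
\begin{itemize}
\item On the part of $[0,\pi]$ where $\chi=1$, we have $v_\kappa=\Delta-\max\{g_\kappa(\Theta),0\}$.
\item On the rest of $[0,\pi]$, we have $v_\kappa\ge\Delta-n\sin\Theta\ge\Delta/2$.
\item On $[\pi,2\pi]$, the modulus $|Z|$ is the same as at $2\pi-\Theta$, so $|\Phi|\le n|\cos(\Theta/2)|$. Hence $v_\kappa\ge\Delta-n\sin\Theta-n|\sin\Theta|=\Delta$.
\end{itemize}
As $\kappa$ goes from $0$ to $n$, $\max g_\kappa$ decreases continuously and strictly from $n$ to $0$. Since $\Delta_c<\Delta\le n$, there is $\kappa_0\in[0,\min\{k,n\})$ with $\max g_{\kappa_0}=\Delta$. For $\kappa_0<\kappa\le k$ we have $v_\kappa>0$, so $\Theta$ goes from $0$ to $2\pi$ in a finite time. We call this motion a \emph{lap}.

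\subsection{Stability of the slipping motion}
The function $v_{\kappa_0}$ vanishes only at the maximum $\Theta_*$ of $g_{\kappa_0}$. At this point $\Phi=-\kappa_0e^{i\psi}$ and $n\cos\Theta_*=\kappa_0\cos(\Theta_*/2)$. On the first cluster,
\[
b_i=n_1+n_2\cos\Theta_*-\kappa_0\cos\tfrac{\Theta_*}2=n_1(1-\cos\Theta_*)>0 .
\]
Likewise, $b_i=n_2(1-\cos\Theta_*)>0$ on the second cluster.

As $\kappa\downarrow\kappa_0$, the time that a lap spends near $\Theta_*$ diverges, while the time spent elsewhere stays bounded. We can therefore fix $\kappa$ so that $\int b_i\,dt>\ln16$ over a lap, for both clusters. Let $T_0$ be the duration of the lap.

Now apply Theorem 3 to this law. Choose a node $i$ in the first cluster and a node $j$ in the second, and suppose that $D(0)\le\eta$. On $[0,T_0+1]$, the solution of the closed system stays within $O(\eta)$ of a two-cluster solution that starts in phase. The actual trajectory stays within $O(\epsilon)$ of that of the closed system. Hence $\theta_i-\theta_j$ first reaches $2\pi$ at a time $T_0+O(\eta+\epsilon)$.

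For small $\eta$ and $\epsilon$, Eq.~(\ref{chord}) shows that each cluster of the closed system has diameter at most $\eta/8$ at that time. Choosing $\epsilon$ small compared with $\eta$, each actual cluster has diameter at most $\eta/4$. After subtracting $2\pi$ from the first cluster, we again have $D\le\eta$.

Theorem 3 holds on every time window, so the argument repeats indefinitely. The difference between the clusters gains $2\pi$ in each successive interval of length at most $T_0+1$. $\square$

\section{Proof of Theorem 6}

\subsection{Fully connected groups}
Let $d_i=|e^{i\theta_i}-e^{i\theta_{i+1}}|$, with indices modulo $n$, and let $\varrho=\prod_{i=1}^nd_i^{-1}$. By Eq.~(\ref{chord}), $d\ln\varrho/dt=\sum_ib_i$. Because $F$ does not depend on the phases, the vector field has divergence $\sum_i(1-b_i)=n-\sum_ib_i$. The flow therefore multiplies the measure $\varrho\,d\theta_1\cdots d\theta_n$ by exactly $e^{nt}$, whatever $F$ is.

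Fix $\eta>0$ and consider the initial states with all $d_i\ge\eta$. Since $|b_i|\le n+k$, at time $t$ they satisfy $d_i\ge\eta e^{-(n+k)t}$ for all $i$. We estimate the $\varrho$-measure of the states that obey these inequalities and have $d_j\ge u$ for some $j$. Bound the factor $d_j^{-1}$ by $1/u$, and use one phase and the other $n-1$ consecutive differences as coordinates. Each difference gives a logarithmic integral of size $O(1+t)$. The measure is thus at most $C_\eta(1+t)^{n-1}/u$.

Since $\varrho\ge2^{-n}$, those of our initial states for which $\max_id_i(t)\ge u$ have Lebesgue measure at most
\[
2^nC_\eta(1+t)^{n-1}e^{-nt}/u .
\]
With $u=t^{n+1}e^{-nt}$, this is summable over the positive integers $t$. By the Borel--Cantelli lemma, almost every such state has $\max_id_i(t)<t^{n+1}e^{-nt}$ at all large integer times. Between integer times, each $d_i$ changes by a factor of at most $e^{n+k}$. Letting $\eta\to0$ along a sequence proves (a). $\square$

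\subsection{Connected groups}
Put $r=\lambda/(16k)\le1/16$ and $\delta=|x(0)|$. We may assume $\delta<r$, since otherwise the claimed fraction exceeds 1. Add to the equation for $x$ the term $-\nabla W$, where $W(x)=(k/r)\max\{|x|-r,0\}^3$ is convex and $C^2$. The modified system agrees with the original one for $|x|\le r$, and it leaves the ball $|x|\le2r$ invariant.

In this ball, the cosines of all phase differences exceed $0.98$. On vectors of zero sum, the Jacobian of the internal coupling is therefore at most $-\lambda'$, where $\lambda'=0.98\lambda$. Put $B(t)=h'(m)$. Since $|h''|\le k$, the vector with entries $h'(\theta_i)-B$ has norm at most $2kr=\lambda/8$.

Let $p=\partial m/\partial m(0)$ and $q=\partial x/\partial m(0)$, so that $p(0)=1$ and $q(0)=0$. The convex term only adds dissipation. While $p>0$, we thus have
\begin{align*}
\dot p&\ge Bp-\tfrac\lambda8(p+|q|),\\
\tfrac d{dt}|q|&\le\bigl(B-\lambda'+\tfrac\lambda8\bigr)|q|+\tfrac\lambda8p,\\
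\tfrac d{dt}|x|&\le\bigl(B-\lambda'+\tfrac\lambda8\bigr)|x| .
\end{align*}
When $|q|=p$, the derivative of $|q|/p$ is at most $-\lambda'+\lambda/2<0$. Hence $|q|\le p$ and $p>0$ at all times, and $\dot p\ge(B-\lambda/4)p$. The unknown function $B$ cancels in the ratio $|x|/p$, which gives
\begin{equation}
|x(t)|\le\delta\,p(t)\,e^{-\lambda t/2}.
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $m(0)\in[0,2\pi)$. Adding $2\pi$ to $m(0)$ adds $2\pi$ to $m(t)$, so $\langle p\rangle=1$. Thus $\langle\int_0^\infty|x|\,dt\rangle\le2\delta/\lambda$. Since $d|x|/dt\le k|x|$, we also obtain
\[
\Bigl\langle\sup_t|x|\Bigr\rangle\le\delta\Bigl(1+\frac{2k}\lambda\Bigr)\le\frac{3k\delta}\lambda .
\]
By Markov's inequality, the fraction of values of $m(0)$ for which $|x|$ ever reaches $r$ is at most $3k\delta/(\lambda r)=48(k/\lambda)^2\delta$. For all other values, the modified and original trajectories coincide. For almost all of them, $|x|$ is integrable and has a bounded derivative, so $x\to0$. This proves (b). $\square$

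\end{document}
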